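\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cre}{\mathrm{cr}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sphere}{\mathbb{S}}

\begin{document}
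\title[The Taylor Tower of K-theory of Algebras]
{On the Taylor tower of the algebraic K-theory of associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $R$ a ring spectrum and $A\to R$ a ring map with fiber $I$, let $\tilde K(A)$ denote relative algebraic K-theory, and let $F^\bullet\THH(A)$ denote the filtration induced by the derived powers of $I$. We determine the Goodwillie Taylor tower of the functor $A\mapsto\tilde K(A)$ by showing that the cyclotomic trace induces equivalences
$P_n\tilde K(A)\simeq\TC(F^1\THH(A)/F^{n+1}\THH(A))$.
No connectivity, nilpotence, freeness or splitting is assumed. Lindenstrauss and McCarthy found the values of this tower on tensor algebras, and asked for its values on all augmented algebras.

When $A$, $R$ and $I$ are connective, we show that the homotopy groups of the tower are pro-isomorphic, with explicit bounds, to those of $\{\tilde K(A/I^{n+1})\}_n$. The tower therefore converges to $\tilde K(A)$ for every nilpotent extension, and to continuous K-theory for every surjection of commutative Noetherian rings.
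\end{abstract}

\maketitle

\section{Introduction}
Fix an associative ring spectrum $R$, and let $A\to R$ be a map of ring spectra with fiber $I$. Write $\tilde K(A)$ for the fiber of $K(A)\to K(R)$. We will describe the Goodwillie Taylor tower of the functor $A\mapsto\tilde K(A)$ in terms of the filtration of $A$ by the derived powers $I^k=I\otimes_A\cdots\otimes_AI$.

The problem comes from Lindenstrauss and McCarthy \cite{LM2}. They treat the derived tensor algebra $A=\cT_R(M)$ of a simplicial bimodule $M$ over a discrete ring $R$, together with its completion, which gives the same tower. Their main theorem, \cite[Theorem 3.1]{LM2}, yields equivalences
\begin{equation}\label{old}
P_n\tilde K(\cT_R(M))\simeq\Sigma W_n(R;M),
\end{equation}
where $W_n$ is the truncated $\mathrm{TR}$ with coefficients of \cite{LM1}. They deduce that this tower converges to $\lim_n\tilde K(\cT_R(M)/I^{n+1})$. In their introduction they ask for the tower on the whole category of augmented $R$-algebras, and point out that it does not follow from their theorem.

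\medskip
Theorem \ref{main} below answers this question. The powers of $I$ induce a filtration $F^\bullet\THH(A)$ by cyclotomic spectra, and we prove that the cyclotomic trace gives an equivalence of towers
\begin{equation}\label{new}
P_n\tilde K(A)\stackrel{\simeq}{\to}\TC\bigl(F^1\THH(A)/F^{n+1}\THH(A)\bigr).
\end{equation}
This holds for every map of ring spectra $A\to R$. The map need not have a section, and neither ring need be connective. (For spectra which are not bounded below, $\TC$ means the mapping spectrum from the sphere in genuine cyclotomic spectra.) The layers are
$$D_n\tilde K(A)\simeq\Sigma\,\THH\bigl(R;(I/I^2)^{\otimes_Rn}\bigr)_{hC_n}.$$
They depend only on the bimodule $I/I^2$. The stages do not, so they cannot be found by substituting $I/I^2$ into \eqref{old}; see Example \ref{padic}.

Suppose now that $A$, $R$ and $I$ are connective. In Corollary \ref{complete} we construct, for all $i,n\geq1$, maps
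$$\tilde K_i(A/I^{in+1})\to\pi_iP_{in}\tilde K(A)\to\tilde K_i(A/I^{n+1})\to\pi_iP_n\tilde K(A)$$
in which the composite of two consecutive arrows is the structure map of the relevant tower. In particular,
$$\lim_nP_n\tilde K(A)\simeq\lim_n\tilde K(A/I^{n+1}).$$
This extends \cite[Corollary 3.2]{LM2} from tensor algebras to all $\pi_0$-surjections of connective ring spectra. By Corollary \ref{converge}, the limit is $\tilde K(A)$ itself if $\pi_0A\to\pi_0R$ has nilpotent kernel. For an ideal $J$ in a commutative Noetherian ring it is $\lim_n\tilde K(A/J^{n+1})$, formed with the ordinary powers of $J$. Example \ref{sharp} shows that the description of the limit, unlike \eqref{new}, does require connectivity.

\medskip
The proof applies Goodwillie's construction to $\THH$ inside the category of cyclotomic spectra, and only afterwards applies $\TC$. This makes the right side of \eqref{new} an $n$-excisive functor which receives a map from $\tilde K$. Although $\TC$ does not commute with colimits, we show that it commutes with the homotopy orbits which form the layers. It then remains to compare derivatives. For that we borrow from \cite{LM2} the idea of regarding $\cT_R(M\oplus N)$ as an algebra over $\cT_R(M)$. We then move the base ring to the sphere spectrum by cyclic invariance, in the manner of Kaledin \cite{Ka} and of Harpaz, Nikolaus and Saunier \cite{HNS}. Over the sphere the Dundas--Goodwillie--McCarthy theorem \cite{DGM} applies.

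\medskip
For tensor algebras, much is known beyond \eqref{old}. The case $M=R$ is the description of $\mathrm{TR}$ by curves in K-theory, due to Hesselholt \cite{H2}, Betley and Schlichtkrull \cite{BS}, and McCandless \cite{Mc}. In that case Krause, McCandless and Nikolaus \cite[Theorem B]{KMN} express truncated $\mathrm{TR}$ by a formula of the shape \eqref{new}. Pancia \cite{P} extended \eqref{old} to connective ring spectra. Land and Tamme \cite{LT2} proved that $\tilde K(\cT_R(M))\simeq\Sigma\tilde K(R\oplus\Omega M)$ for all $R$ and $M$. The first derivative of the K-theory of parametrized endomorphisms, found for rings in \cite{DM}, is computed for all stable categories in \cite{HNS}, where the identification of its whole tower with truncated $\mathrm{TR}$ is announced. A dual tower for tensor algebras is studied by He \cite{He}. The variable in these towers is a bimodule, and we claim no novelty for \eqref{new} when $A$ is a tensor algebra.

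For other algebras the closest work is the following. Kantorovitz and McCarthy \cite{KM} found the layers of rational K-theory on augmented commutative $\Q$-algebras. Brun \cite{Br} filtered $\TC$ by the powers of an ideal, and Angeltveit \cite{A} computed with the resulting spectral sequence; the appearance of circle homotopy orbits in the graded pieces goes back to their work. Ayala, Mazel-Gee and Rozenblyum \cite{AMR} suggested that filtrations of $\TC$ should be related to Goodwillie towers, and might lead to nonconnective forms of the Dundas--Goodwillie--McCarthy theorem. Theorem \ref{main} is a result of this kind.

\section{Preliminaries}
We work with $\infty$-categories, so all tensor products, limits and colimits are derived. A \emph{ring} is an $\mathbb{E}_1$-ring spectrum, $\otimes$ is the smash product, and $K$ is nonconnective K-theory. A spectrum is $c$-connective if its homotopy groups vanish below degree $c$. We write $\Alg_{/R}$ for the category of rings over $R$. Its pointed objects are the augmented $R$-algebras. The tensor algebra $\cT_R(M)=\bigoplus_{k\geq0}M^{\otimes_Rk}$ is the free augmented $R$-algebra on the bimodule $M$. We grade it by giving $M$ weight one, and denote the weight $k$ part of a graded object by a subscript $k$.

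\medskip
Let $\mathcal C$ have finite colimits and a final object, and let $F$ be a functor from $\mathcal C$ to a presentable stable category. For a finite set $U$, let $X*U$ be the pushout of $|U|$ copies of the final object under $X$. Then $P_nF=\colim_iT_n^iF$, where
$$T_nF(X)=\lim_{\emptyset\neq U\subseteq\{0,\dots,n\}}F(X*U),$$
and $D_nF=\fib(P_nF\to P_{n-1}F)$. We use these facts from \cite{G} and \cite[\S6.1]{L}.
\begin{itemize}
\item[(C1)] $P_n$ preserves colimits and finite limits of functors. It commutes with postcomposition by functors which preserve colimits, and with precomposition by functors which preserve pushouts and the final object.
\item[(C2)] Let $n\geq1$. Restriction to the pointed objects of $\mathcal C$ is an equivalence on categories of $n$-homogeneous functors. For $\mathcal C$ pointed, the cross effect $\cre_n$ is an equivalence from $n$-homogeneous functors to symmetric multilinear functors, with inverse $L\mapsto L(X,\dots,X)_{h\Sigma_n}$. The diagonal of any multilinear functor of $n$ variables is $n$-homogeneous, and $\cre_nD_nF$ is the multilinearization of $\cre_nF$.
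\end{itemize}
By (C1), Taylor towers on $\Alg_{/R}$ restrict to Taylor towers on augmented algebras, and along $\cT_R$ to Taylor towers on bimodules. They also restrict to Taylor towers on simplicial rings over $R$, the setting of \cite{LM2}. Indeed, forgetting from $\Z$-algebras to rings preserves pushouts under any $A$, since forgetting from $A\otimes_\Z A^{\rm op}$-modules to $A\otimes A^{\rm op}$-modules preserves colimits and $\otimes_A$.

\medskip
Let $\T$ be the circle group. A \emph{$\T$-spectrum} will mean a spectrum with a $\T$-action, in the Borel sense. Let $\cG$ be the category of genuine $\T$-spectra, with equivalences tested on finite subgroups. The multiplicative monoid $\N_{>0}$ acts on $\cG$ through the geometric fixed point functors $\Phi^{C_k}$. A \emph{cyclotomic spectrum} will mean a genuine one, that is, an object of $\Cyc=\cG^{h\N_{>0}}$ \cite[\S II.3]{NS}. This category is presentable and stable, and its forgetful functor to $\T$-spectra is conservative and preserves colimits. We set
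$$\TC(X)=\map_{\Cyc}(\sphere,X).$$
If $X$ is bounded below, this is the usual integral $\TC$, and there is a natural fiber sequence \cite[Theorem II.3.8 and Corollary 1.5]{NS}
\begin{equation}\label{NSformula}
\TC(X)\to X^{h\T}\to\prod_p(X^{tC_p})^{h\T}.
\end{equation}

The functor $\THH$, from small stable categories to $\Cyc$, is a localizing invariant which preserves filtered colimits (\cite{BM}, \cite[\S10]{BGT}; see also \cite{AMR}). The corepresentability of $K$ in localizing motives \cite{BGT} then gives the cyclotomic trace $K\to\TC\circ\THH$. We will use its adjoint
\begin{equation}\label{trace}
t:K\otimes\sphere\to\THH,
\end{equation}
a map of localizing invariants with values in $\Cyc$. The underlying $\T$-spectrum of its source is $K$ with the trivial action. Define $H:\Alg_{/R}\to\Cyc$ by
$$H(A)=\fib(\THH(A)\to\THH(R)).$$
The Dundas--Goodwillie--McCarthy theorem (\cite{DGM}, \cite[Theorem 1.1.1]{R}) reads as follows.
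\begin{itemize}
\item[(DGM)] If $A$ and $R$ are connective and $\pi_0A\to\pi_0R$ is surjective with nilpotent kernel, then the trace $\tilde K(A)\to\TC(H(A))$ is an equivalence.
\end{itemize}

\medskip
A filtered spectrum is a diagram $\cdots\to F^1\to F^0$, and a filtered ring is an algebra for the Day convolution. The functors $F^0$ and $\gr$ are symmetric monoidal and preserve limits and colimits. So the functor $B\mapsto(F^0B\to\gr^0B)$, from filtered rings to maps of rings, preserves limits and sifted colimits. Let $\ad$ be its left adjoint. This way of defining an adic filtration is used for commutative algebras in \cite{BrM} and \cite{An}. For the relation of such filtrations to Taylor towers see \cite{HH}, \cite{Ku} and \cite{An}.

\begin{prop}\label{adic}
Let $f:A\to R$ be a ring map with fiber $I$, and put $Q(A)=\gr^1\ad(f)$.
\begin{enumerate}
\item If $f$ is the augmentation of $\cT_R(M)$, then $\ad(f)$ is $\cT_R(M)$ with the filtration $F^k=\bigoplus_{j\geq k}M^{\otimes_Rj}$. In particular $Q\cT_R\simeq\mathrm{id}$.
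\item The unit identifies $f$ with $F^0\ad(f)\to\gr^0\ad(f)$. The multiplication maps $I^{\otimes_Ak}\to F^k\ad(f)$ and $\cT_R(Q(A))\to\gr\,\ad(f)$ are equivalences.
\item The functor $Q$ from $\Alg_{/R}$ to $R$-bimodules preserves pushouts and the final object.
\end{enumerate}
\end{prop}

\begin{proof}
A map of arrows from $\cT_R(M)\to R$ to $F^0B\to\gr^0B$ amounts to a ring map $R\to F^0B$ and an $R$-bimodule map $M\to F^1B$. A map to $B$ from the filtered ring in (1) amounts to the same data. This proves (1).

The functor $f\mapsto(A,I)$ from ring maps to pairs of spectra is conservative and preserves limits and sifted colimits, so it is monadic. Its left adjoint sends $(V,W)$ to $\cT_\sphere(V\oplus W)\to\cT_\sphere(V)$. With $S=\cT_\sphere(V)$, this is the augmentation of $\cT_S(S\otimes W\otimes S)$. Every $f$ is therefore a geometric realization of augmentations of tensor algebras. The assertions in (2) hold for these by (1), and all the functors of $f$ which they involve preserve realizations.

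A pushout square in $\Alg_{/R}$ is also a pushout of arrows, so $\gr\circ\ad\simeq\cT_R\circ Q$ takes it to a pushout of graded rings. The functor $\cT_R$ from bimodules to graded rings is conservative and preserves pushouts, so it reflects them. Finally $Q(R)=0$ by (1).
\end{proof}

From now on we write $I^k$ for $F^k\ad(f)$, so that $Q(A)=I/I^2$. The next proposition lets us test excisive functors on tensor algebras. Its first part is known (see \cite{HL}); we include a proof for algebras in bimodules.

\begin{prop}\label{detect}
\hfill
\begin{enumerate}
\item The suspension $\Sigma A=R\amalg_AR$ of an augmented $R$-algebra is naturally equivalent to $\cT_R(N)$, where $N=\fib(R\otimes_AR\to R)$.
\item An $n$-excisive functor on $\Alg_{/R}$ which vanishes on every $\cT_R(M)$ is zero.
\item If $D$ is an $n$-homogeneous functor on $\Alg_{/R}$ and $n\geq1$, then $D\simeq D\cT_RQ$.
\end{enumerate}
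\end{prop}

\begin{proof}
(1) The square defining $\Sigma A$ gives a map of bimodules over $R$,
$$R\otimes_AR\to\Sigma A\otimes_{\Sigma A}\Sigma A=\Sigma A,$$
and hence a map of augmented algebras $\theta:\cT_R(N)\to\Sigma A$. Both sides preserve sifted colimits in $A$, so we may assume $A=\cT_R(M)$. The construction can then be made with graded objects. We have $\Sigma A=\cT_R(\Sigma M)$, and $N\simeq\Sigma(R\otimes_AI)\simeq\Sigma M$ lies in weight one. In weight one, both $R\otimes_AR$ and $R\amalg_AR$ are the pushout of $0\leftarrow M\to0$, and the map between them is the canonical one. Thus $\theta$ is a map of graded algebras, each free on its weight one part, which is an equivalence in weight one. So it is an equivalence.

(2) Such a functor $F$ satisfies $F\simeq T_nF$. If $A$ is augmented and $U\neq\emptyset$, then $A*U$ is a coproduct of $|U|-1$ copies of $\Sigma A$, which is a tensor algebra by (1). So $F$ vanishes on augmented algebras. For general $A$ and $U\neq\emptyset$, the map $A*U\to R$ has a section. Hence $F(A)\simeq T_nF(A)\simeq0$.

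(3) By (C2) we may restrict to augmented algebras and write $D(A)=L(A,\dots,A)_{h\Sigma_n}$. Multilinearity gives $L(\Sigma A,\dots,\Sigma A)\simeq S^n\otimes L(A,\dots,A)$, with $\Sigma_n$ permuting the coordinates of $S^n$. Thus $D\simeq D'\Sigma$, where $D'(A)=(S^{-n}\otimes L(A,\dots,A))_{h\Sigma_n}$. The functor $\cT_RQ$ commutes with $\Sigma$ by Proposition \ref{adic}(3), and $\cT_RQ\Sigma\simeq\Sigma$ by part (1). So $D\cT_RQ\simeq D'\cT_RQ\Sigma\simeq D'\Sigma\simeq D$.
\end{proof}

We also need the quotients $A/I^{m+1}$. The filtered spectra with $\gr^j=0$ for all $j\leq m$ form a tensor ideal. The localization which kills them replaces $F^j$ by $F^j/F^{m+1}$ for $j\leq m$ and by $0$ for $j>m$, and is lax monoidal. Applying these localizations to $\ad(f)$ gives a tower of filtered rings $A/I^{m+1}$ under $A$ and over $R$. We always use this inherited filtration on $A/I^{m+1}$. Its associated graded ring is the truncation of $\cT_R(Q(A))$ to weights $\leq m$.

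Forming the cyclic bar construction in filtered spectra gives a filtration of $\THH(A/I^{m+1})$ by $\T$-spectra. For $m\geq1$ put
\begin{gather*}
H_m(A)=H(A/I^{m+1}),\qquad F^k_m(A)=F^k\THH(A/I^{m+1}),\\
h_{m,k}(M)=\THH(\cT_R(M)/I^{m+1})_k.
\end{gather*}
We allow $m=\infty$, meaning that no quotient is taken, so that $H_\infty=H$. Since $\gr$ commutes with the cyclic bar construction, $F^1_m$ is the underlying $\T$-spectrum of $H_m$, and $F^k_m/F^{k+1}_m\simeq h_{m,k}\circ Q$.

\begin{prop}\label{THHtower}
For $1\leq m\leq\infty$, the underlying tower of $\T$-spectra of $\{P_nH_m\}_n$ is $\{F^1_m/F^{n+1}_m\}_n$, compatibly with the maps from $H_m$. The map $P_nH\to P_nH_m$ is an equivalence for $n\leq m$.
\end{prop}

\begin{proof}
In each simplicial degree, the weight $k$ part of the cyclic bar construction of $\cT_R(M)/I^{m+1}$ is a finite sum of terms $M^{\otimes_Ra_0}\otimes\cdots\otimes M^{\otimes_Ra_q}$ with $\sum a_i=k$. Each term is the diagonal of a multilinear functor of $k$ variables. So $h_{m,k}$ is $k$-homogeneous, by (C1) and (C2). By Proposition \ref{adic}(3), so is $h_{m,k}\circ Q$, and therefore $F^1_m/F^{n+1}_m$ is $n$-excisive.

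On the other hand, $F^{n+1}_m\cT_R\simeq\bigoplus_{k>n}h_{m,k}$ has trivial $P_n$. Hence $P_nF^{n+1}_m=0$ by Proposition \ref{detect}(2), which proves the first claim. The second follows because $A\to A/I^{m+1}$ is an equivalence on $\gr^j$ for $j\leq m$.
\end{proof}

We give $F^1\THH(A)/F^{n+1}\THH(A)$ the cyclotomic structure of $P_nH(A)$. This involves no choice. By the proposition, any natural map of cyclotomic spectra out of $H$ which lifts the projection $F^1\to F^1/F^{n+1}$ exhibits its target as $P_nH$.

\medskip
Call a $\T$-spectrum \emph{$k$-induced} if it is a retract of $\T_+\wedge_{C_k}Y$ for some spectrum $Y$ with $C_k$-action. If $X$ is $1$-induced, then $X^{t\T}$ and all the $X^{tC_r}$ vanish. The following three lemmas are proved in Section \ref{technical}. The first two are standard.

\begin{lemma}\label{induced}
If $B$ is a nonnegatively graded ring and $k\geq1$, then $\THH(B)_k$ is $k$-induced.
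\end{lemma}

\begin{lemma}\label{weights}
For $n\geq1$ there is a natural equivalence of $\T$-spectra
$$\T_+\wedge_{C_n}\THH(R;M^{\otimes_Rn})\stackrel{\simeq}{\to}\THH(\cT_R(M))_n,$$
where $C_n$ acts by rotating the copies of $M$.
\end{lemma}

\begin{lemma}\label{TClemma}
Let a finite group $G$ act on a cyclotomic spectrum $X$, which need not be bounded below. Suppose that $X$ is $1$-induced and that $X_{hG}$ is $k$-induced for some $k$. Then the canonical maps
$$\TC(X)\to X^{h\T}\qquad\text{and}\qquad\TC(X)_{hG}\to\TC(X_{hG})$$
are equivalences. Consequently $\TC(X_{hG})\simeq\Sigma(X_{hG})_{h\T}$, naturally in $X$.
\end{lemma}

\begin{prop}\label{TClayers}
Let $1\leq m\leq\infty$ and $n\geq1$, and put $L=\cre_nD_n(H_m\cT_R)$.
\begin{enumerate}
\item The values of $L$ are $1$-induced. The functor $\TC\circ D_n(H_m\cT_R)$ is $n$-homogeneous, with $n$-th cross effect $\TC(L)\simeq L^{h\T}$.
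\item There is a natural equivalence $\TC(D_nH_m(A))\simeq\Sigma\,h_{m,n}(Q(A))_{h\T}$.
\item Suppose that $F^k_m(A)$ is $c_k$-connective, for integers $c_1\leq c_2\leq\cdots$ tending to infinity. Then the fiber of $\TC(H_m(A))\to\TC(P_nH_m(A))$ is $(c_{n+1}+1)$-connective.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{THHtower}, the underlying $\T$-spectrum of $L(M_1,\dots,M_n)$ is $\cre_nh_{m,n}(M_1,\dots,M_n)$. This is the summand of $\THH(\cT_R(\bigoplus M_i)/I^{m+1})$ of weight one in each $M_i$. It is $1$-induced by Lemma \ref{induced}, applied to the grading which counts only $M_n$. The underlying $\T$-spectrum of
$$L(M,\dots,M)_{h\Sigma_n}\simeq D_nH_m(\cT_R(M))$$
is $h_{m,n}(M)$, which is $n$-induced by the same lemma. So Lemma \ref{TClemma} gives $\TC(L)\simeq L^{h\T}$ and
$$\TC(D_nH_m(\cT_R(M)))\simeq\TC(L(M,\dots,M))_{h\Sigma_n}\simeq\Sigma\,h_{m,n}(M)_{h\T}.$$
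Since $\TC$ is exact, $\TC\circ L$ is symmetric multilinear. This proves (1). It also proves (2), by Proposition \ref{detect}(3) for the $\Cyc$-valued functor $D_nH_m$.

For (3), let $Z_k$ be the fiber of $H_m(A)\to P_{k-1}H_m(A)$, whose underlying $\T$-spectrum is $F^k_m(A)$. The connectivities of $Z_k$ and $(Z_k)_{hC_p}$ tend to infinity, so their limits over $k$ vanish. Homotopy fixed points preserve limits, so $\lim_kZ_k^{tC_p}=0$ as well, and \eqref{NSformula} gives $\lim_k\TC(Z_k)=0$. Hence
$$\TC(Z_{n+1})\simeq\lim_k\TC(Z_{n+1}/Z_k).$$
The layers of this tower are the spectra $\TC(D_kH_m(A))$ with $k>n$, which are $(c_k+1)$-connective by (2). So its terms are $(c_{n+1}+1)$-connective, and it is eventually constant on each homotopy group.
\end{proof}

\section{The Main Theorem and its Corollaries}
Applying $P_n$ to the map $\tilde K\otimes\sphere\to H$ given by \eqref{trace}, and taking adjoints, we get a map of towers $\tau_n:P_n\tilde K\to\TC\circ P_nH$.

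\begin{theorem}\label{main}
For every ring $R$, every $A\in\Alg_{/R}$ and every $n\geq1$, the map
$$\tau_n:P_n\tilde K(A)\to\TC\bigl(F^1\THH(A)/F^{n+1}\THH(A)\bigr)$$
is an equivalence. These equivalences are natural in $A$ and compatible as $n$ varies. The layers of the tower are
$$D_n\tilde K(A)\simeq\Sigma\,\THH\bigl(R;(I/I^2)^{\otimes_Rn}\bigr)_{hC_n}.$$
\end{theorem}

If $R$ is connective and $I/I^2$ is bounded below, then $F^1/F^{n+1}$ is bounded below and the target of $\tau_n$ is computed by \eqref{NSformula}. This covers all augmented simplicial $R$-algebras.

We derive the corollaries first. Call a map of towers of spectra a \emph{pro-$\pi_*$-isomorphism} if it induces an isomorphism of pro-groups on each $\pi_i$. Such a map induces an equivalence on limits.

\begin{cor}\label{complete}
Suppose that $A$, $R$ and $I$ are connective. There is a natural pro-$\pi_*$-isomorphism of towers under $\tilde K(A)$,
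$$\gamma_n:\tilde K(A/I^{n+1})\to P_n\tilde K(A).$$
More precisely, both towers are $1$-connective, and for $i,n\geq1$ there are natural maps $\delta:\pi_iP_{in}\tilde K(A)\to\tilde K_i(A/I^{n+1})$ such that $\gamma_n\delta$ and $\delta\gamma_{in}$ are the structure maps of the towers. In particular $\gamma_n$ is an isomorphism on $\pi_1$, and
$$\lim_n\tilde K(A/I^{n+1})\stackrel{\simeq}{\to}\lim_nP_n\tilde K(A).$$
\end{cor}

\begin{proof}[Proof of Corollary \ref{complete}, assuming Theorem \ref{main}]
All the $I^k$ are connective, and $\pi_0(A/I^{m+1})=\pi_0A/J^{m+1}$, where $J$ is the kernel of $\pi_0A\to\pi_0R$. For finite $m$, (DGM) therefore gives
$$X(m):=\TC(H_m(A))\simeq\tilde K(A/I^{m+1}).$$
Put $X(m,n)=\TC(P_nH_m(A))$. By the theorem, $X(\infty,n)\simeq P_n\tilde K(A)$. By Proposition \ref{THHtower}, $X(\infty,n)\to X(m,n)$ is an equivalence for $n\leq m$. Define $\gamma_n$ by
$$X(n)\to X(n,n)\stackrel{\simeq}{\leftarrow}X(\infty,n).$$

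The filtration of $A/I^{m+1}$ has connective terms, and vanishes beyond $F^m$. So $F^k$ of its $(q+1)$-fold tensor power is connective, and is zero if $(q+1)m<k$. The realization $F^k_m(A)$ is thus $\lfloor(k-1)/m\rfloor$-connective. By Proposition \ref{TClayers}(3),
\begin{equation}\label{estimate}
\fib\bigl(X(m)\to X(m,n)\bigr)\ \text{ is }\ (\lfloor n/m\rfloor+1)\text{-connective}.
\end{equation}
The $X(m,n)$ are $1$-connective by Proposition \ref{TClayers}(2), and then so are the $X(m)$. Using \eqref{estimate}, define $\delta$ by
$$\pi_iX(\infty,in)\to\pi_iX(n,in)\stackrel{\cong}{\leftarrow}\pi_iX(n).$$
All the arrows used belong to the commutative diagram formed by the $X(m)$ and $X(m,n)$, so $\gamma_n\delta$ and $\delta\gamma_{in}$ are the structure maps.
\end{proof}

To replace the derived powers by more familiar objects, we use the following known fact (compare \cite[\S2.4]{LT1}). A proof is given in Section \ref{technical}.

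\begin{lemma}\label{pro}
K-theory takes pro-$\pi_*$-isomorphisms of towers of connective rings to pro-$\pi_*$-isomorphisms.
\end{lemma}

\begin{cor}\label{converge}
\hfill
\begin{enumerate}
\item If $A$ and $R$ are connective and $\pi_0A\to\pi_0R$ is surjective with nilpotent kernel, then $\tilde K(A)\to\{P_n\tilde K(A)\}_n$ is a pro-$\pi_*$-isomorphism. Thus the Taylor tower converges to $\tilde K(A)$.
\item If $A$ is a discrete commutative Noetherian ring and $R=A/J$, then $\{\pi_iP_n\tilde K(A)\}_n$ is pro-isomorphic to $\{\tilde K_i(A/J^{n+1})\}_n$, where $J^{n+1}$ is the ordinary power. The Taylor tower converges to $\lim_n\tilde K(A/J^{n+1})$.
\end{enumerate}
\end{cor}

\begin{proof}[Proof of Corollary \ref{converge}, assuming Theorem \ref{main}]
By Corollary \ref{complete} and Lemma \ref{pro}, it is enough to show that $A\to\{A/I^a\}_a$ in the first case, and $\{A/I^a\}_a\to\{A/J^a\}_a$ in the second, is a pro-$\pi_*$-isomorphism.

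If a left $A$-module $Y$ is restricted from $R$, then $Y\to R\otimes_AY$ has an $A$-linear retraction. So $I\otimes_AY\to Y$ is null, and hence so is $I^{a+1}\otimes_AY\to I^a\otimes_AY$. Therefore
\begin{equation}\label{prozero}
\{\pi_i(I^a\otimes_AY)\}_a\ \text{ is pro-zero}
\end{equation}
whenever $Y$ is a finite extension of modules restricted from $R$. In case (1) this applies to $Y=\tau_{\leq i}A$. Since $\pi_iI^a\cong\pi_i(I^a\otimes_A\tau_{\leq i}A)$, that case is proved.

In case (2) we have $\pi_0(A/I^a)=A/J^a$, and must show that $\{\pi_i(A/I^a)\}_a$ is pro-zero for $i>0$. Let $C$ be a resolution of $R$ by finitely generated free $A$-modules, with cycles $Z_j$ and boundaries $B_j$. Then $\pi_j(R\otimes_AJ^k)=H_j(J^kC)$. By the Artin--Rees lemma, for $l$ large compared with $k$,
$$Z_j\cap J^lC_j\subseteq J^{k+1}Z_j\subseteq J^kB_j.$$
So $\{\pi_j(R\otimes_AJ^k)\}_k$ is pro-zero for each $j$.

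Now fix $a$. As $A/I^a$ is a finite extension of connective right $R$-modules, the Tor spectral sequence shows that $\{\pi_i(A/I^a\otimes_AJ^k)\}_k$ is pro-zero. We may thus choose $k$ such that
$$\pi_i(A/I^a)\to\pi_i(A/I^a\otimes_AA/J^k)$$
is injective. By \eqref{prozero} for $Y=A/J^k$, the tower $\{\pi_i(A/I^b\otimes_AA/J^k)\}_b$ is pro-isomorphic to $\pi_i(A/J^k)=0$. Hence $\pi_i(A/I^b)\to\pi_i(A/I^a)$ is zero for large $b$.
\end{proof}

\begin{example}\label{padic}
Let $R=\F_p$ with $p$ odd. The rings $\Z$ and $\F_p[x]=\cT_R(R)$ over $R$ both have $I/I^2\simeq\F_p$, so their towers have the same layers $\Sigma\THH(\F_p)_{hC_n}$. The towers already differ at the second stage. By Corollary \ref{complete},
$$\pi_1P_2\tilde K(\Z)\cong\tilde K_1(\Z/p^3)\cong\Z/p^2,\qquad
\pi_1P_2\tilde K(\F_p[x])\cong\tilde K_1(\F_p[x]/x^3)\cong(\Z/p)^2.$$
\end{example}

\begin{example}\label{sharp}
Corollary \ref{complete} fails without connectivity. Let $R=\Q$ and $A=\cT_\Q(\Sigma^{-2}\Q)$. The theorem gives $D_n\tilde K(A)\simeq\Sigma^{1-2n}\Q$, so $\pi_{-1}\lim_nP_n\tilde K(A)\cong\Q$. On the other hand, Burklund and Levy \cite[Theorem 1.1]{BL} show that a coconnective ring $B$ whose $\pi_0$ is a field has $K_i(B)\cong K_i(\pi_0B)$ for $i\geq-1$. Applying this to $B=A/I^{n+1}$ gives $\pi_{-1}\lim_n\tilde K(A/I^{n+1})=0$.
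\end{example}

For a functor $E$ from rings to a presentable stable category, a ring $B$ and a $B$-bimodule $N$, we write
$$E_B(N)=\fib\bigl(E(\cT_B(N))\to E(B)\bigr),\qquad\partial E_B(N)=\colim_i\Omega^iE_B(\Sigma^iN).$$
Thus $\partial E_B=P_1E_B$, and we have $K_R=\tilde K\cT_R$ and $\THH_R=H\cT_R$.

\begin{proof}[Proof of Theorem \ref{main}]
The formula for the layers follows from the first assertion, by Proposition \ref{TClayers}(2) and Lemma \ref{weights}.

Since $\TC$ is exact, the source and target of $\tau_n$ are both $n$-excisive. By Proposition \ref{detect}(2), applied to the fiber of $\tau_n$, it suffices to treat tensor algebras. Both towers vanish at $n=0$, so by induction it suffices to show that
$$D_nK_R\to\TC\circ D_n\THH_R$$
is an equivalence for every $n\geq1$. By Proposition \ref{TClayers}(1) the target is $n$-homogeneous, so we may check this on $n$-th cross effects. The same proposition identifies the map on cross effects with the map
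\begin{equation}\label{goal}
\cre_nD_nK_R\to(\cre_nD_n\THH_R)^{h\T}
\end{equation}
adjoint to the map of $\T$-spectra induced by $t$. Proposition \ref{higher} below shows that \eqref{goal} is an equivalence.
\end{proof}

\section{Checking that the Trace is an Equivalence on Derivatives}
It remains to study \eqref{goal}. The first derivative of K-theory is identified with $\THH$ in \cite{DM} and \cite{HNS}. What we need is a statement about the particular equivariant map $t$ over an arbitrary ring, so we give a direct argument. It rests on two lemmas, whose proofs are in Section \ref{technical}.

Consider triples consisting of a spectrum $Y$, a $\T$-spectrum $X$, and a map $Y\to X$ which is equivariant for the trivial action on $Y$. Say that $Y\to X$ is a \emph{fixed point map} if $X^{t\T}=0$ and the adjoint $Y\to X^{h\T}$ is an equivalence. Fixed point maps are closed under shifts and finite limits.

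\begin{lemma}\label{colimits}
A colimit of fixed point maps is a fixed point map, provided that its target is $1$-induced.
\end{lemma}

\begin{lemma}\label{cyclic}
Let $E$ be a localizing invariant, let $B$ and $S$ be rings, let $P$ be a $(B,S)$-bimodule and let $P'$ be an $(S,B)$-bimodule. There is an equivalence
$$E_B(P\otimes_SP')\simeq E_S(P'\otimes_BP),$$
natural in $P$ and $P'$. It is induced by exact functors which do not depend on $E$.
\end{lemma}

\begin{prop}\label{first}
For every ring $B$ and every $B$-bimodule $N$, the map
$$\partial t:\partial K_B(N)\to\partial\THH_B(N)$$
is a fixed point map.
\end{prop}

\begin{proof}
The target is always $1$-induced, by Proposition \ref{TClayers}(1) with $n=1$. Both sides are exact in $N$ and preserve filtered colimits, so they preserve all colimits. By Lemma \ref{colimits}, the bimodules $N$ for which the statement holds are closed under shifts and colimits. It is therefore enough to treat the generator $N=B\otimes B$.

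Suppose first that $B=\sphere$, so that the generator is $\sphere$. For $i\geq1$ take $R=\sphere$ and $A=\cT_\sphere(S^i)$. Then $F^k\THH(A)$ is $ki$-connective. Consider the composite
$$K_\sphere(S^i)\to\TC(H(A))\to\TC(P_1H(A))\to\bigl(\partial\THH_\sphere(S^i)\bigr)^{h\T}.$$
The first map is an equivalence by (DGM). The fiber of the second is $(2i+1)$-connective by Proposition \ref{TClayers}(3). The third is an equivalence by Proposition \ref{TClayers}(1). The composite is the value at $S^i$ of a natural transformation from $K_\sphere$ to the exact functor $(\partial\THH_\sphere)^{h\T}$. Applying $\Omega^i$ and passing to the colimit, we find that $\partial K_\sphere(\sphere)\to(\partial\THH_\sphere(\sphere))^{h\T}$ is an equivalence. So the proposition holds for $B=\sphere$ and every spectrum $N$, connective or not.

For general $B$ and a spectrum $V$, apply Lemma \ref{cyclic} with $S=\sphere$, $P=B\otimes V$ and $P'=B$. For $E=K$ and $E=\THH$ it gives equivalences
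$$E_B(B\otimes V\otimes B)\simeq E_\sphere(B\otimes V),$$
natural in $V$ and compatible with $t$. Linearize in $V$ and put $V=\sphere$. This identifies $\partial t$ for the $B$-bimodule $B\otimes B$ with $\partial t$ for the $\sphere$-bimodule $B$, which we have just treated.
\end{proof}

\begin{prop}\label{higher}
For all $R$-bimodules $M_1,\dots,M_n$, the map
$$\cre_nD_nK_R(M_1,\dots,M_n)\to\cre_nD_n\THH_R(M_1,\dots,M_n)$$
induced by $t$ is a fixed point map.
\end{prop}

\begin{proof}
By (C2) this map is the multilinearization of $\cre_nK_R\to\cre_n\THH_R$. We linearize in the last variable first. For $U\subseteq\{1,\dots,n-1\}$ put
$$M_U=\bigoplus_{i\in U}M_i,\qquad B_U=\cT_R(M_U),\qquad N_U=B_U\otimes_RM_n\otimes_RB_U.$$
By their universal properties, $\cT_R(M_U\oplus M_n)\simeq\cT_{B_U}(N_U)$ as augmented $B_U$-algebras. Let $E$ be $K$ or $\THH$, and take fibers in the $n$-th direction of the cube defining $\cre_nE_R(M_1,\dots,M_n)$. This writes the cross effect as the total fiber of an $(n-1)$-cube with vertices $E_{B_U}(N_U)$. Since $N_U$ is exact in $M_n$, the linearization in $M_n$ is the total fiber of a cube with vertices $\partial E_{B_U}(N_U)$.

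By Proposition \ref{first}, $t$ is a fixed point map at each of these vertices, and hence on total fibers. Linearizing in the other variables takes a filtered colimit of desuspensions of such maps. The target of the colimit is $1$-induced by Proposition \ref{TClayers}(1), so Lemma \ref{colimits} applies.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Proofs of the Technical Lemmas}\label{technical}

\begin{proof}[Proof of Lemma \ref{induced}]
Let $u$ be the symmetric monoidal functor which takes a graded spectrum to the sum of its pieces. Its right adjoint is $X\mapsto X\otimes\sphere[x]$, with $X$ in weight zero and $x$ in weight one. The unit is a map of graded rings $B\to uB\otimes\sphere[x]$, and the counit is a retraction of the underlying ring map. So $\THH(B)_k$ is a retract of
$$\THH(uB\otimes\sphere[x])_k\simeq\THH(uB)\otimes\THH(\sphere[x])_k\simeq\THH(uB)\wedge(\T/C_k)_+.$$
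Here we used that the weight $k$ part of the cyclic bar construction of the monoid $\N$ is $\T/C_k$ (see \cite{H2}, \cite{Mc}). The last spectrum is $\T_+\wedge_{C_k}\THH(uB)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weights}]
The spectrum $\THH(R;M^{\otimes_Rn})$ with its rotation action is the realization $U^n(R;M)$ of $[q]\mapsto(M\otimes R^{\otimes q})^{\otimes n}$, as in \cite{LM1} and \cite{KMN}. For any ring $C$, edgewise subdivision identifies $U^n(C;C)$ with $\THH(C)$, with the action of $C_n\subset\T$. The map of pairs $(R,M)\to(\cT_R(M),\cT_R(M))$ therefore induces a $\T$-map
$$\alpha_n:\T_+\wedge_{C_n}U^n(R;M)\to\THH(\cT_R(M))_n.$$

In degree $q$, the weight one part of the cyclic bar construction of $\cT_R(M)$ is the sum of the $q+1$ rotations of $M\otimes R^{\otimes q}$. It is thus the free cyclic object on the simplicial object defining $U^1(R;M)$, and its realization is $\T_+\wedge U^1(R;M)$; compare \cite{H1}. So $\alpha_1$ is an equivalence, over any ring.

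For general $n$, both sides of $\alpha_n$ are $n$-homogeneous in $M$, so we may pass to $n$-th cross effects. That of $U^n(R;-)$ is
$$\bigoplus_{\sigma\in\Sigma_n}\THH(R;M_{\sigma(1)}\otimes_R\cdots\otimes_RM_{\sigma(n)}),$$
and $C_n$ permutes the summands freely. So the source of $\cre_n\alpha_n$ is $\T_+\wedge W$, where $W$ is the sum of the terms with $\sigma(n)=n$. Put $B=\cT_R(M_1\oplus\cdots\oplus M_{n-1})$ and $N=B\otimes_RM_n\otimes_RB$. Then $W$ is the part of weight one in each $M_i$ of
$$\THH(R;B\otimes_RM_n)\stackrel{\simeq}{\to}\THH(B;N).$$
This is the usual change of rings equivalence (compare \cite[Lemma 4.2]{LM2}), induced by the evident map of pairs. On $W$, both $\cre_n\alpha_n$ and the map $\alpha_1$ for $(B,N)$ are induced by $(R,B\otimes_RM_n)\to(\cT_B(N),\cT_B(N))$. A $\T$-map out of $\T_+\wedge W$ is determined by its restriction to $W$. Hence $\cre_n\alpha_n$ is a summand of $\alpha_1$ for $(B,N)$, and is an equivalence.
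\end{proof}

\begin{proof}[Proof of Lemma \ref{TClemma}]
The forgetful functor from $\cG$ to $\T$-spectra has a fully faithful left adjoint $j_!=E\T_+\wedge(-)$ and a fully faithful right adjoint $j_*=F(E\T_+,-)$. For a $\T$-spectrum $V$, put $\Gamma(V)=\map_\cG(\sphere,j_!V)$.

\smallskip
\emph{Step 1. Let $Z$ be cyclotomic, and let $\pi:Z\to j_!V$ be a map in $\cG$ which is an equivalence on underlying spectra. Then the composite $\TC(Z)\to\map_\cG(\sphere,Z)\to\Gamma(V)$ is an equivalence.}

The endofunctor $\Phi^{C_m}$ of $\cG$ has a fully faithful right adjoint $\rho_m$, and the restriction of $\rho_mY$ to $C_r$ is trivial unless $m$ divides $r$ (\cite[\S II.9]{LMS}, \cite[\S\S II.2, II.6]{NS}). The maps $\Phi^{C_m}Z\simeq Z\to j_!V$ are adjoint to the components of a map
$$\psi:Z\to\prod_{m\geq1}\rho_mj_!V.$$
After restriction to $C_r$ this product is finite. The geometric $C_r$-fixed points of the target are therefore $\bigoplus_{m|r}\Phi^{C_{r/m}}j_!V$. Only the term $m=r$ is nonzero, and the map to it is the underlying map of $\Phi^{C_r}Z\simeq Z\to j_!V$, an equivalence. This holds for every $r$, so $\psi$ is an equivalence in $\cG$.

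Mapping spectra in a limit of categories are limits of mapping spectra, so
$$\TC(Z)=\map_\cG(\sphere,Z)^{h\N_{>0}}.$$
Here $m$ acts by sending $g$ to the composite $m\cdot g:\sphere\simeq\Phi^{C_m}\sphere\to\Phi^{C_m}Z\simeq Z$. Mapping $\sphere$ into $\psi$ shows that
$$\map_\cG(\sphere,Z)\to\prod_{m\geq1}\Gamma(V),\qquad g\mapsto\bigl(\pi\circ(m\cdot g)\bigr)_m,$$
is an equivalence. This says that $\pi$ exhibits $\map_\cG(\sphere,Z)$ as the right Kan extension of $\Gamma(V)$ along $*\to B\N_{>0}$. Its limit over $B\N_{>0}$ is therefore $\Gamma(V)$.

\smallskip
\emph{Step 2. There is a colimit preserving functor $\Gamma'$ with a map $\Gamma'\to\Gamma$ which is an equivalence on $k$-induced spectra, for every $k$.}

Let $\Gamma'$ be the left Kan extension of the restriction of $\Gamma$ to compact $\T$-spectra. It preserves colimits because $\Gamma$ is exact. For a genuine $C_k$-spectrum $W$, the Wirthm\"uller isomorphism \cite[\S II.6]{LMS} reads $\T_+\wedge_{C_k}W\simeq F_{C_k}(\T_+,\Sigma W)$. It gives
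$$\Gamma(\T_+\wedge_{C_k}Y)\simeq\Sigma(EC_{k+}\wedge Y)^{C_k}\simeq\Sigma Y_{hC_k},$$
which preserves colimits in $Y$. The map $\Gamma'\to\Gamma$ is an equivalence at $\T_+\wedge_{C_k}Y$ for compact $Y$. Hence it is one for all $Y$, and then for all retracts.

\smallskip
\emph{Step 3.} Let $V$ be the underlying $\T$-spectrum of $X$. On $C_r$-fixed points, the canonical map $j_!V\to j_*V$ is the norm $V_{hC_r}\to V^{hC_r}$. As $V$ is $1$-induced, it is an equivalence in $\cG$. We obtain a $G$-equivariant map
$$\pi:X\to j_*V\simeq j_!V.$$
Step 1 for $\pi$ says that $\TC(X)\to\map_\cG(\sphere,j_*V)=X^{h\T}$ is an equivalence.

The functors $\Cyc\to\cG$ and $j_!$ preserve colimits, so Step 1 also applies to $\pi_{hG}:X_{hG}\to j_!(V_{hG})$. The two applications identify $\TC(X)_{hG}\to\TC(X_{hG})$ with $\Gamma(V)_{hG}\to\Gamma(V_{hG})$. By Step 2 we may replace $\Gamma$ by $\Gamma'$ on both sides, so this map is an equivalence. The last assertion follows because the norm $\Sigma X_{h\T}\to X^{h\T}$ is an equivalence.
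\end{proof}

\begin{proof}[Proof of Lemma \ref{pro}]
Let $\{A_k\}\to\{B_k\}$ be the given map, and fix $c\geq0$. The map $\{\tau_{\leq c}A_k\}\to\{\tau_{\leq c}B_k\}$ is an equivalence of pro-spectra, since its fiber is uniformly bounded and has pro-zero homotopy groups. We claim that it is an equivalence of pro-rings.

Let $C$ be a connective $c$-truncated ring. For a connective ring $A$, the bar resolution for the monad $\cT_\sphere$ writes $\Map_{\Alg}(A,C)$ as the totalization of the spaces of maps of spectra $\Map(\cT_\sphere^{\,q}A,C)$. Each of these is $c$-truncated, and is a functor of the spectrum $\tau_{\leq c}A$. Totalizations of $c$-truncated spaces commute with filtered colimits. So
$$\colim_k\Map_{\Alg}(B_k,C)\to\colim_k\Map_{\Alg}(A_k,C)$$
is an equivalence, which proves the claim. The lemma follows because $K_i(A)\cong K_i(\tau_{\leq c}A)$ for connective $A$ and $i\leq c+1$ \cite[Lemma 2.4]{LT1}.
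\end{proof}

\begin{proof}[Proof of Lemma \ref{colimits}]
Let $Y\to X$ be the colimit of the fixed point maps $Y_\alpha\to X_\alpha$. The Tate constructions of $X$ and of all the $X_\alpha$ vanish. So the norm identifies $\colim_\alpha X_\alpha^{h\T}\to X^{h\T}$ with the equivalence $\colim_\alpha\Sigma(X_\alpha)_{h\T}\to\Sigma X_{h\T}$. Hence $Y\simeq\colim_\alpha X_\alpha^{h\T}\to X^{h\T}$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cyclic}]
Regard $P\oplus P'$ as a bimodule over $B\times S$, and let $\Lambda=\cT_{B\times S}(P\oplus P')$. As a right module over itself, $\Lambda=X\oplus Y$, where $X=B\otimes_{B\times S}\Lambda$ and $Y=S\otimes_{B\times S}\Lambda$. The endomorphism ring of $X$ is the sum of the words in $P$ and $P'$ which begin and end at $B$. The inclusions of $B$ and $P\otimes_SP'$ identify it with $\cT_B(P\otimes_SP')$. We get functors
\begin{equation}\label{locseq}
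\mathrm{Perf}(\cT_B(P\otimes_SP'))\to\mathrm{Perf}(\Lambda)\to\mathrm{Perf}(S).
\end{equation}
The first is the inclusion of the thick subcategory generated by $X$. The second is extension of scalars along $\Lambda\to B\times S\to S$, which kills $X$ and sends $Y$ to $S$.

There is a cofiber sequence of right $\Lambda$-modules $P'\otimes_BX\to Y\to S$. Its first term lies in the localizing subcategory generated by $X$, and $\map_\Lambda(X,S)=0$. So in the Verdier quotient by $X$, the generator $Y$ has endomorphisms $\map_\Lambda(Y,S)\simeq S$, and \eqref{locseq} is exact.

Extension of scalars maps the split exact sequence
$$\mathrm{Perf}(B)\to\mathrm{Perf}(B\times S)\to\mathrm{Perf}(S)$$
to \eqref{locseq}, by the identity on the last term. Applying $E$ and taking cofibers gives
$$E_B(P\otimes_SP')\stackrel{\simeq}{\to}E_{B\times S}(P\oplus P').$$
Exchanging the roles of $B$ and $S$ gives an equivalence from $E_S(P'\otimes_BP)$ to the same object. Both constructions are natural in $P$ and $P'$.
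\end{proof}

\end{document}
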